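\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb,amsmath,amsthm}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}

\newcommand{\com}{\mathbb{C}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\tC}{\widetilde{C}}

\begin{document}

\title{Prym curves and the Enriques Calabi-Yau in genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
Let $S$ be a complex $K3$ surface with a free involution $\tau$, and let $E$ be an elliptic curve. The Enriques surface and the Enriques Calabi-Yau 3-fold are
$$X=S/\langle\tau\rangle,\qquad Q=(S\times E)/\langle(\tau,-1)\rangle .$$
The projection $\pi:Q\to X$ has fiber $E$ and a zero section $s_0$. Curve classes are taken modulo torsion. For $\beta\in H_2(X,\mathbb{Z})$, write $(\beta,d)=s_{0*}\beta+d[E]$ and
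$$N_{g,(\beta,d)}=\deg\,[\Mbar_g(Q,(\beta,d))]^{vir}.$$

The main theorem proven by Maulik and Pandharipande in \cite{mp}, Theorem 3 there, is the evaluation
\begin{equation}\label{main}
N_{2,(\beta,d)}=\sigma_1(d)\Big(N_{1,(\beta,0)}\langle\beta,\beta\rangle+
\sum_{\beta_1+\beta_2=\beta}N_{1,(\beta_1,0)}N_{1,(\beta_2,0)}\langle\beta_1,\beta_2\rangle\Big)
\end{equation}
for all $\beta$ and all $d>0$. Here $\sigma_1(d)$ is the sum of the divisors of $d$, the pairing is the intersection form of $X$, and the sum runs over ordered pairs of nonzero effective classes. For $\beta=0$, the right side is read as $0$. The formula is the genus 2 holomorphic anomaly equation of $Q$. We derive it from the poles of a single rational function.

\subsection{Degeneration}
The proof in \cite{mp}, the only one known to us, breaks $Q$ along a $K3$ fiber into two $\mathbb{P}^1$-bundles over $X$. Three families of descendent invariants of the bundle are computed by localization and topological recursion. These are converted to relative invariants by a second degeneration, using the methods of \cite{top} and the completed cycles of \cite{op}. The resulting recursions are solved, and the graphs of the degeneration formula are summed.

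The argument below uses no degeneration of the target, relative invariants, torus localization, or descendents. No result of \cite{mp} or \cite{top} is needed.

\subsection{Prym curves}
A map from a genus 2 curve $C$ to $X$ induces an \'etale double cover of $C$. If $C$ is nonsingular and the cover is connected, the Prym variety $P$ is an elliptic curve. Up to translation by $E[2]$, lifts of the map to $Q$ in class $(\beta,d)$ are isogenies $P\to E$ of degree $d$. Lifting therefore forces $j(P)$ to take one of $\sigma_1(d)$ values. We move each of these values to $\infty$. The polar divisor of $j(P)$ has two parts, and they give the two terms of \eqref{main}.

The proof occupies Sections \ref{one}--\ref{three}. Section \ref{four} is a supplement. A second rational function there yields the genus 1 recursion and the Eisenstein series formula which were obtained in \cite{mp} assuming the Virasoro constraints for $X$.

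\subsection{Related work}
The separation of the $X$ and $E$ directions is a twisted form of Behrend's product formula \cite{prod}. The description of hyperelliptic Prym varieties is classical \cite{prym}. Our notation for boundary divisors is that of \cite{fl}. Krug \cite{krug}, following Bini and Fontanari, determined the rational Chow ring of the moduli space of genus 2 Prym curves from the six branch points, and we claim no novelty for relations among its divisors. Greer and Lian \cite{gl} identify virtual classes of maps to elliptic curves with Torelli pull-backs of special cycles. Proposition \ref{hecke} is an elementary Prym analogue of their result.

The genus 1 recursion of Section \ref{four} is already known. Oberdieck \cite{ob} deduced it from the Klemm-Mari\~no formula, which he proved using sheaf counting and quasi-Jacobi forms. The Virasoro constraints for $X$ are established in a recent preprint of Guo, Wu, and You \cite{gwy}.

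\section{Double covers}\label{one}

\subsection{Virtual classes}
Chow groups \cite{kr} have rational coefficients. Let $\fM_{g,n}$ be the stack of prestable curves. We bound the number of components by a large constant depending on the curve class, so all stacks are of finite type. Three standard facts will be used.

\begin{enumerate}
\item[(A)] \emph{Vanishing} \cite{kl}. Let $Y$ be $S$ or $S\times E$. If $\gamma$ has nonzero image in $H_2(S,\mathbb{Z})$, then $[\Mbar_{g,n}(Y,\gamma)]^{vir}=0$.

\item[(B)] \emph{Virtual pull-back} \cite{man}. For stacks with affine stabilizers, a morphism $\rho$ of Deligne-Mumford type with a perfect relative obstruction theory defines a pull-back $\rho^!$ on Chow groups, also after base change. It commutes with finite push-forward. The fiber product of two such morphisms $\rho$ and $\nu$, with the direct sum of their obstruction theories, has pull-back $\rho^!\nu^!$. The virtual class of $\Mbar_2(Y,\gamma)$ is the pull-back of $[\fM_2]$.

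\item[(C)] \emph{Splitting} \cite{beh}. The virtual pull-back of a gluing map of prestable curves is the virtual class of maps from the unglued curves, intersected with the diagonal of the target. Virtual classes are compatible with flat pull-back under forgetting a marking.
\end{enumerate}

\subsection{Odd maps}
A map $f:C\to X$ from a prestable curve of genus $g$ defines an \'etale double cover
$$\tC=C\times_X S\to C$$
with involution $\tau$. Let $\eta$ be the associated 2-torsion line bundle on $C$. Call a map $h:\tC\to E$ \emph{odd} if $h\circ\tau=-h$.

By the definition of $Q$, a map $C\to Q$ is the same as a pair $(f,h)$ with $h$ odd. The same holds in families. The projection $Q\to E/\langle -1\rangle$ contracts the zero section and has degree 2 on the fibers of $\pi$. Hence the class of $(f,h)$ is $(\beta,d)$ exactly when
$$f_*[C]=\beta,\qquad \deg h=2d.$$
The splitting of $T_{S\times E}$ descends to $Q$ and gives
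\begin{equation}\label{tangent}
(f,h)^*T_Q=f^*T_X\oplus\eta .
\end{equation}

In a moduli space of maps to $X$ or $Q$, a superscript $\circ$ denotes the open and closed locus where $\tC$ is connected. There, all regular functions on $\tC$ are constant, so
\begin{equation}\label{eta}
h^0(C,\eta)=0,\qquad h^1(C,\eta)=g-1 .
\end{equation}
The locus is empty if $\beta=0$, since $f$ is then constant.

\begin{Lemma}\label{split}
If $\beta\neq0$ or $g=2$, then
$$N_{g,(\beta,d)}=\deg\,[\Mbar_g(Q,(\beta,d))^\circ]^{vir}.$$
In particular, $N_{2,(0,d)}=0$.
\end{Lemma}

\begin{proof}
The cover $\tC$ is disconnected exactly when the map lifts to $S\times E$. The complement of the $\circ$ locus thus has an \'etale double cover by moduli spaces of maps to $S\times E$, with the same obstruction theory. If $\beta\neq0$, their virtual classes vanish by (A).

If $\beta=0$ and $g=2$, the double cover is $S\times\Mbar_2(E,d)$. Its virtual class contains the factor
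$$e(\mathbb{E}^\vee\otimes T_S)=\lambda_2^2+(\lambda_1^2-2\lambda_2)\,c_2(S),$$
where $\mathbb{E}$ is the Hodge bundle and $\lambda_i=c_i(\mathbb{E})$. The factor is zero by Mumford's relation $c(\mathbb{E})c(\mathbb{E}^\vee)=1$ \cite{mum}.
\end{proof}

\subsection{Fiber classes}
For $\beta\neq0$, let
$$n_\beta=\deg\,[\Mbar_1(X,\beta)^\circ]^{vir}.$$
An odd map of degree 0 from a connected $\tC$ is constant, with value in $E[2]$. Therefore
\begin{equation}\label{fiber}
\Mbar_g(Q,(\beta,0))^\circ=E[2]\times\Mbar_g(X,\beta)^\circ .
\end{equation}
In genus 1, the obstruction theories of the two sides agree by \eqref{tangent} and \eqref{eta}. By Lemma \ref{split},
\begin{equation}\label{genusone}
N_{1,(\beta,0)}=4n_\beta .
\end{equation}

\section{Prym curves of genus 2}\label{two}

\subsection{The $j$-invariant}
Let $\fR$ be the stack of connected \'etale double covers $\tC\to C$ of prestable genus 2 curves. Since \'etale covers deform uniquely, $\fR$ is \'etale over $\fM_2$. In particular, $\fR$ is nonsingular of dimension 3.

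A nonsingular $C$ is a double cover of $\mathbb{P}^1$ with six branch points. Its 15 connected \'etale double covers correspond to the partitions of the branch points into a pair $A$ and a quadruple $B$, see \cite{prym}. If $a(x)$ and $b(x)$ are the monic polynomials with roots $A$ and $B$, then
$$C:\ y^2=a(x)b(x),\qquad\quad \tC:\ u^2=a(x),\ \ v^2=b(x),$$
with $y=uv$ and $\tau(u,v)=(-u,-v)$. The Prym variety is the elliptic curve
$$P:\ v^2=b(x),$$
with origin at any point of $B$. Its $j$-invariant is a nonconstant rational function $j$ on $\fR$, regular where $C$ is nonsingular.

\subsection{Poles}\label{poles}
At the general point of a boundary divisor of $\fR$, the curve $C$ has one node. If $C$ has a rational tail, then $j$ is pulled back from the nonsingular stabilization and is regular. The remaining boundary consists of four reduced divisors:
\begin{enumerate}
\item[$\Delta_0'$:] $C$ is irreducible, and the induced cover of its normalization is connected,
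\item[$\Delta_0''$:] $C$ is irreducible, and the induced cover of its normalization is trivial,
\item[$\Delta_{1:1}$:] $C$ has two elliptic components, and the cover is connected over both,
\item[$\Delta_1$:] $C$ has two elliptic components, and the cover is trivial over one.
\end{enumerate}

\begin{Lemma}\label{polar}
The polar divisor of $j$ is $\Delta_0'+4\Delta_{1:1}$.
\end{Lemma}

\begin{proof}
For general constants $c_i$ and $e_i$, consider the families
$$y^2=(x^2-t)\prod_{i=1}^4(x-e_i),\qquad\quad
y^2=\prod_{i=1}^3(x-t^2c_i)\prod_{i=1}^3(x-e_i)$$
over a small disk. Their stable limits at $t=0$ are the general irreducible and the general reducible 1-nodal stable curve. Both stable models have local equation $zw=t$ at the node. In the second family, $z^2=x$ and $w^2=t^2/x$, and the two components lie over the lines with coordinates $x$ and $\xi=x/t^2$. Both disks are therefore transverse to the boundary of $\fM_2$. They lift to transverse disks through the general points of the four divisors of $\fR$.

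The partition defined by a lifted disk is invariant under monodromy, so it does not separate $\sqrt t$ from $-\sqrt t$. Up to relabeling, and exchanging the two components in the second family, the possibilities are as follows.
$$
\begin{array}{c|c|c|c}
A&B&\text{divisor}&\text{order of }j\\ \hline
e_1,\ e_2&\sqrt t,\ -\sqrt t,\ e_3,\ e_4&\Delta_0'&-1\\
\sqrt t,\ -\sqrt t&e_1,\ e_2,\ e_3,\ e_4&\Delta_0''&0\\
t^2c_1,\ e_1&t^2c_2,\ t^2c_3,\ e_2,\ e_3&\Delta_{1:1}&-4\\
e_1,\ e_2&t^2c_1,\ t^2c_2,\ t^2c_3,\ e_3&\Delta_1&0
\end{array}
$$
To identify the divisor, restrict $a$ to each component of the central fiber, after removing an even power of $t$. The restriction is a square only in the second row, where it is $x^2$, and on the $\xi$ component in the fourth row, where it is constant.

For the last column, let $\mu$ be a cross-ratio of $B$, so that
$$j=256\,\frac{(\mu^2-\mu+1)^3}{\mu^2(\mu-1)^2}.$$
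In the first and third rows, exactly two points of $B$ collide, and a suitable $\mu$ vanishes like $t^{1/2}$ and $t^2$ respectively. In the second row, the points of $B$ remain distinct. In the fourth, they tend to the distinct points $c_1,c_2,c_3,\infty$ of the $\xi$ line.
\end{proof}

\subsection{Isogenies}
Fix $d>0$ and write $E=\com/\Lambda$. The lattice $\Lambda$ has $\sigma_1(d)$ sublattices of index $d$. Let $j_1,\dots,j_{\sigma_1(d)}$ be their $j$-invariants.

\begin{Lemma}\label{count}
If $C$ is nonsingular, the number of odd maps $\tC\to E$ of degree $2d$ is
$$4\cdot|\mathrm{Aut}(P,0)|\cdot\#\{\,k\mid j_k=j(P)\,\}.$$
\end{Lemma}

\begin{proof}
The curve $P$ is the quotient of $\tC$ by $\iota(u,v)=(-u,v)$. Since $\tC$ has genus 3, the $\tau$-anti-invariant holomorphic differentials form a line. The line is spanned by $dx/v$, which is $\iota$-invariant. If $h$ is odd, then $dh$ is anti-invariant, so $h\circ\iota-h$ is constant. The constant is 0 because $\iota$ has fixed points over $A$.

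Odd maps of degree $2d$ are thus the same as maps $P\to E$ of degree $d$ which commute with $-1$. Such a map is an isogeny followed by translation by one of the 4 points of $E[2]$. An isogeny of degree $d$ is specified by a sublattice $\Lambda'\subset\Lambda$ of index $d$ and an isomorphism of elliptic curves $P\cong\com/\Lambda'$.
\end{proof}

Let $\fH$ be the stack of covers in $\fR$ equipped with an odd map $h:\tC\to E$ of degree $2d$, and let
$$\nu:\fH\to\fR$$
be the representable morphism forgetting $h$. As $E$ contains no rational curves, maps $\tC\to E$ factor through the stabilization of $\tC$. Hence $\fH$ is a closed substack of $\fR\times_{\Mbar_3}\Mbar_3(E,2d)$, and $\nu$ is proper. The usual obstruction theory for maps, applied to $C\to[E/\langle-1\rangle]$, is a perfect relative obstruction theory for $\nu$. Its deformation and obstruction spaces are $H^0(C,\eta)$ and $H^1(C,\eta)$.

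\begin{Proposition}\label{hecke}
For all but countably many $E$,
$$\nu_*\nu^![\fR]=8\sigma_1(d)\,\big(\Delta_0'+4\Delta_{1:1}\big)\ \in A_2(\fR).$$
\end{Proposition}

\begin{proof}
Choose one cover $\tC\to C$ in each irreducible boundary divisor of $\fR$. We require:
\begin{enumerate}
\item[(i)] no component of a chosen $\tC$ dominates $E$,
\item[(ii)] each $j_k$ differs from $0$ and $1728$, and the zero divisor $Z_k$ of $j-j_k$ is reduced and contains no boundary divisor.
\end{enumerate}
A curve dominates only countably many elliptic curves. By generic smoothness, (ii) excludes only finitely many values of $j_k$. So only countably many $E$ are excluded.

By \eqref{eta}, $\nu$ has no relative deformations and a 1-dimensional obstruction space. Hence $\nu$ is finite and unramified, and locally identifies $\fH$ with the zero scheme of one function on $\fR$. The function is not identically zero, by Lemma \ref{count}. So $\fH$ has the expected pure dimension 2, and
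$$\nu^![\fR]=[\fH].$$

Each component of $\fH$ maps onto a divisor of $\fR$. By (i), the divisor is not in the boundary. The cycle $\nu_*[\fH]$ can therefore be computed where $C$ is nonsingular. There, $dh:T_C\to\eta$ has torsion cokernel, so
$$H^1(C,T_C)\to H^1(C,\eta)$$
is surjective and $\fH$ is nonsingular. The multiplicities of $\nu_*[\fH]$ are then just the numbers of points in the general fibers. By Lemma \ref{count} and (ii),
$$\nu_*[\fH]=8\sum_{k=1}^{\sigma_1(d)}Z_k .$$
Each $Z_k$ is rationally equivalent to $\Delta_0'+4\Delta_{1:1}$ by Lemma \ref{polar}.
\end{proof}

\section{Holomorphic anomaly}\label{three}

\subsection{Product formula}
Let $\beta\neq0$ and $d>0$. By deformation invariance, we may assume Proposition \ref{hecke} holds for $E$. The description of maps to $Q$ as pairs $(f,h)$ gives a Cartesian square
$$
\begin{CD}
\Mbar_2(Q,(\beta,d))^\circ @>>> \fH\\
@VVV @VV{\nu}V\\
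\Mbar_2(X,\beta)^\circ @>{\rho}>> \fR .
\end{CD}
$$
The stability conditions match: $h$ is constant on every rational component of $\tC$, so $(f,h)$ is stable exactly when $f$ is.

Since $\fR$ is \'etale over $\fM_2$, the standard obstruction theories of the two spaces on the left may be taken relative to $\fR$. By \eqref{tangent}, the theory for $Q$ is the direct sum of the theories of $\rho$ and $\nu$. By (B), its virtual class is $\rho^!\nu^![\fR]$, and the push-forward to $\Mbar_2(X,\beta)^\circ$ is $\rho^!\nu_*\nu^![\fR]$. Lemma \ref{split} and Proposition \ref{hecke} give
\begin{equation}\label{product}
N_{2,(\beta,d)}=8\sigma_1(d)\,\big(\deg\rho^!\Delta_0'+4\deg\rho^!\Delta_{1:1}\big).
\end{equation}

\subsection{Boundary terms}

\begin{Lemma}\label{boundary}
The two degrees are
$$\deg\rho^!\Delta_0'=\frac12\,n_\beta\langle\beta,\beta\rangle,\qquad
\deg\rho^!\Delta_{1:1}=\frac12\sum_{\beta_1+\beta_2=\beta}n_{\beta_1}n_{\beta_2}\langle\beta_1,\beta_2\rangle .$$
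\end{Lemma}

\begin{proof}
The gluing maps
$$\fM_{1,2}\to\fM_2,\qquad \fM_{1,1}\times\fM_{1,1}\to\fM_2$$
are finite of degree 2 onto their images. Pull them back to $\fR$, and restrict to the open and closed loci where the cover of each genus 1 curve is connected. We obtain maps of degree 2 onto $\Delta_0'$ and $\Delta_{1:1}$. By (B) and (C), the required degrees are half the integrals of the diagonal class of $X\times X$ over
$$[\Mbar_{1,2}(X,\beta)^\circ]^{vir}\quad\text{and}\quad
\sum_{\beta_1+\beta_2=\beta}[\Mbar_{1,1}(X,\beta_1)^\circ]^{vir}\times[\Mbar_{1,1}(X,\beta_2)^\circ]^{vir}.$$
Only nonzero $\beta_i$ occur.

Forgetting a marking does not affect the connectedness of the cover, so the fundamental class and divisor equations hold on the $\circ$ loci. The surface $X$ has no odd rational cohomology. The K\"unneth terms of the diagonal involving $1\in H^0(X,\mathbb{Q})$ contribute 0. The remaining terms are $\sum_i\gamma_i\otimes\gamma_i^\vee$ for dual bases of $H^2(X,\mathbb{Q})$. The divisor equation and the identity
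$$\sum_i\Big(\int_{\beta_1}\gamma_i\Big)\Big(\int_{\beta_2}\gamma_i^\vee\Big)=\langle\beta_1,\beta_2\rangle$$
give both formulas.
\end{proof}

\begin{Theorem}[Maulik-Pandharipande]\label{thm}
Formula \eqref{main} holds for all $\beta$ and all $d>0$.
\end{Theorem}

\begin{proof}
The case $\beta=0$ is contained in Lemma \ref{split}. For $\beta\neq0$, equation \eqref{product} and Lemma \ref{boundary} give
$$N_{2,(\beta,d)}=\sigma_1(d)\Big(4n_\beta\langle\beta,\beta\rangle
+16\sum_{\beta_1+\beta_2=\beta}n_{\beta_1}n_{\beta_2}\langle\beta_1,\beta_2\rangle\Big).$$
Now substitute \eqref{genusone}.
\end{proof}

\section{The Eisenstein series}\label{four}

\subsection{Genus 1 recursion}
Let $\beta\neq0$. As in Lemma \ref{split}, fact (A) shows that the virtual class of $\Mbar_{1,n}(X,\beta)$ vanishes off the $\circ$ locus. In particular, $n_\beta$ is the full genus 1 invariant $\langle1\rangle^X_{1,\beta}$. Moreover,
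\begin{equation}\label{zero}
\deg\rho^!\Delta_0''=\deg\rho^!\Delta_1=0 .
\end{equation}
Indeed, after splitting the node, every term contains a genus 1 curve with trivial cover. If its class is nonzero, the virtual class vanishes. Class 0 occurs only for $\Delta_1$. The other factor then forces a divisor insertion $\gamma$, and
$$\langle\gamma\rangle^X_{1,0}=-\frac1{24}\int_Xc_1(X)\cup\gamma=0.$$

\begin{Proposition}\label{rec}
For $\beta\neq0$,
$$n_\beta\langle\beta,\beta\rangle=8\sum_{\beta_1+\beta_2=\beta}n_{\beta_1}n_{\beta_2}\langle\beta_1,\beta_2\rangle .$$
\end{Proposition}

\begin{proof}
Write $A=\{a_1,a_2\}$ and $B=\{b_1,\dots,b_4\}$, and let
$$\phi=\frac{(a_1-a_2)^{12}\,\prod_{k<l}(b_k-b_l)^2}{\prod_{i,k}(a_i-b_k)^3}.$$
The expression is symmetric in the $a_i$ and in the $b_k$. It is invariant under $PGL_2$, since each point occurs equally often in the numerator and the denominator. So $\phi$ is a rational function on $\fR$, invertible wherever the stabilization of $C$ is nonsingular. The table of Section \ref{poles} gives
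$$\mathrm{div}(\phi)=\Delta_0'+6\Delta_0''-8\Delta_{1:1}+12\Delta_1 .$$
By \eqref{zero}, $\deg\rho^!\Delta_0'=8\deg\rho^!\Delta_{1:1}$. Apply Lemma \ref{boundary}.
\end{proof}

\subsection{Genus 2 series}
Let $E_2(q)=1-24\sum_{d>0}\sigma_1(d)q^d$.

\begin{Corollary}
For $\beta\neq0$,
$$\sum_{d\geq0}N_{2,(\beta,d)}\,q^d=-\frac1{16}\,E_2(q)\,N_{1,(\beta,0)}\langle\beta,\beta\rangle .$$
\end{Corollary}

\begin{proof}
Let $m=\deg\rho^!\Delta_{1:1}$. We have just seen that $\deg\rho^!\Delta_0'=8m$, so
$$m=\frac1{64}\,N_{1,(\beta,0)}\langle\beta,\beta\rangle$$
by Lemma \ref{boundary} and \eqref{genusone}. For $d>0$, equation \eqref{product} reads
$$N_{2,(\beta,d)}=96\,\sigma_1(d)\,m.$$

For $d=0$, the obstruction theories of the two sides of \eqref{fiber} differ by the line bundle with fiber $H^1(C,\eta)$. Since $\eta$ is torsion, Grothendieck-Riemann-Roch shows that its first Chern class is $-\lambda_1$. Mumford's relation $10\lambda_1=\delta_0+2\delta_1$ on $\Mbar_2$ \cite{mum} pulls back to
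$$10\lambda_1=\Delta_0'+\Delta_0''+2\Delta_{1:1}+2\Delta_1$$
on $\fR$. By Lemma \ref{split} and \eqref{zero},
$$N_{2,(\beta,0)}=-4\int_{[\Mbar_2(X,\beta)^\circ]^{vir}}\lambda_1=-\frac4{10}\,(8m+2m)=-4m.$$
The series is therefore $-4m\,E_2(q)$.
\end{proof}

\end{document}
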